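\documentclass[draftcls,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\newcommand{\E}{\mathbb E}
\renewcommand{\Pr}{\mathbb P}
\newcommand{\Pavg}{P_{\text{avg}}}
\newcommand{\Ac}{\mathcal A}
\newcommand{\Cc}{\mathcal C}
\newcommand{\Tc}{\mathcal T}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\title{Secrecy Capacity Region of Fading Broadcast Channels Without Eavesdropper CSI}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A transmitter sends independent confidential messages to $K$ users over a block fading channel with long coherence blocks. It knows the gains of the users, and has arbitrary partial channel state information (CSI), possibly none, about the eavesdropper. We determine the secrecy capacity region for every $K$, every power constraint and every fading distribution with finite ergodic capacity. The region is achieved by superposition coding and privacy amplification, and its boundary is traced by an explicit greedy power allocation. The single-user converse reveals the eavesdropper's gain to the transmitter. With two users that argument is loose even at infinite power, and we replace it by a converse that keeps the gain hidden. We then require every packet to be decoded within its own block. For statistically identical users we find the symmetric secrecy outage capacity at every power, and for arbitrary users we find the entire secrecy outage capacity region in the high power limit.
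\end{abstract}

\section{Introduction}

Fading allows a transmitter to communicate securely, in the sense of Wyner~\cite{Wyner}, even when the eavesdropper has the better channel on average. Gopala, Lai and El Gamal~\cite{GLE} showed that the eavesdropper's gain need not be known for this purpose. If the coherence blocks are long, one can send at the rate of the main channel in every block and extract the secrecy afterwards. Khalil et al.~\cite{Khalil} stored the resulting secret bits in key buffers to protect delay sensitive traffic. Gungor et al.~\cite{Gungor} then obtained the secrecy outage capacity of a single link, with full CSI and with main CSI. For a given power policy, ignorance of the eavesdropper's gain costs a single link nothing. Its converse can therefore hand that gain to the transmitter.

A base station, however, serves many users. Without secrecy, the capacity region of the fading downlink was found by Tse~\cite{Tse} and by Li and Goldsmith~\cite{LG}. With secrecy, Ekrem and Ulukus found the region when the transmitter knows the eavesdropper's channel~\cite{EU1,EU2}. When only its statistics are known, Khisti, Tchamkerten and Wornell~\cite{KTW} bounded the sum capacity. Hyadi, Rezki and Alouini~\cite{Hyadi} gave block fading bounds on the sum capacity that meet when the main CSI is perfect. The sum capacity is attained by serving only the strongest user, so it is a single-link problem. To our knowledge the rest of the region has remained open, even for two users. The difficulty is that the best division of power among the users depends on the eavesdropper's gain, so revealing this gain strictly enlarges the region.

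This paper determines the region. For weights $\mu_k\ge0$, the largest weighted sum of secrecy rates is
\[
\min_{\lambda>0}\ \lambda\Pavg+\E\int_0^\infty\Big[\max_k\ \mu_k\,
\E\Big\{\Big[\frac{H_k}{1+uH_k}-\frac{H_e}{1+uH_e}\Big]^+\,\Big|\,S\Big\}-\lambda\Big]^+du ,
\]
where $H_k$ and $H_e$ are the gains of user $k$ and of the eavesdropper, and $S$ is what the transmitter knows. The formula contains the results of~\cite{Tse,LG} (no eavesdropper), \cite{GLE} (one user) and~\cite{EU1} (full CSI). We also obtain multiuser secrecy outage capacities that reduce to those of~\cite{Gungor} when $K=1$. One conclusion of~\cite{Gungor} does not survive: with two users, eavesdropper CSI keeps its value at infinite power.

The converse draws on several known tools. These are the I-MMSE relation~\cite{GSV}, the single crossing property of the MMSE~\cite{GWSV,BPPS}, channel enhancement~\cite{WSS}, and the replacement of the eavesdropper by the weaker of the two channels, as in~\cite{LPV}. Tse and Yates~\cite{TY} used the I-MMSE relation with enhancement for fading broadcast channels. Two steps are new here. A submodularity inequality separates the blocks without exposing the current eavesdropper gain to the auxiliary variables. An enhancement adapted to the eavesdropper's distribution then makes $K$ separately maximized terms add up to the achievable value.

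Section~\ref{s:model} describes the model and Section~\ref{s:cap} states the capacity results. Section~\ref{s:power} derives the optimal power allocation, Section~\ref{s:num} works out an example, and Section~\ref{s:conc} concludes. The longer proofs are in the Appendices.

\section{System Model}\label{s:model}

Communication takes place over $B$ blocks of $N$ channel uses, and $n=NB$. In block $b$ the transmitter sends $X_b\in\mathbb C^N$. After removing their channel phases, user $k$ and the eavesdropper observe
\[
Y_{k,b}=\sqrt{H_{k,b}}\,X_b+V_{k,b},\qquad Z_b=\sqrt{H_{e,b}}\,X_b+V_{e,b},
\]
where the noise vectors have independent standard complex normal entries. At the start of the block all terminals learn
\[
S_b=(H_{1,b},\dots,H_{K,b},S_{e,b}),
\]
where $S_{e,b}$ is arbitrary side information about $H_{e,b}$. A constant $S_e$ gives {\em main CSI}, and $S_e=H_e$ gives {\em full CSI}. The pairs $(S_b,H_{e,b})$ are i.i.d., with any distribution such that $\E\log(1+H_k)<\infty$ for all $k$. We write
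\[
F(t)=\Pr(H_e\le t\mid S).
\]
The encoder may be stochastic, and all terminals share public randomness. The collection of this randomness, all $S_b$ and all $H_{e,b}$ is denoted by $\Sigma$ and is known to the eavesdropper. A signal without a block index stands for the whole sequence. Logarithms are natural, string lengths are measured in nats, and $[x]^+=\max(x,0)$.

Let $W=(W_1,\dots,W_K)$ be independent uniform messages. For $\Pavg>0$, the secrecy and power constraints with tolerance $\delta$ are
\begin{equation}\label{e:constraints}
\tfrac1n I(W;Z\mid\Sigma)\le\delta,\qquad \tfrac1n\E\|X\|^2\le\Pavg+\delta .
\end{equation}

\begin{definition}
The vector $(R_1,\dots,R_K)$ is achievable if, for every $\delta>0$, some code with $N\ge1/\delta$ satisfies \eqref{e:constraints} and delivers a message of rate at least $R_k-\delta$ to each user $k$ with error probability at most $\delta$. These vectors form the secrecy capacity region $\Cc$.
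\end{definition}

For delay sensitive traffic, $W_k$ consists of independent packets $W_{k,b}$. Packet $W_{k,b}$ arrives at the start of block $b$ and must be decoded by its end. A set $\Ac_b$ of served users is determined by $S_1,\dots,S_b$ and the public randomness. The other users are in outage.

\begin{definition}\label{d:outage}
Let $0\le\epsilon_k<1$. The vector $(R_1,\dots,R_K)$ is $\boldsymbol\epsilon$-achievable if, for every $\delta>0$, some code with $N\ge1/\delta$ and packet rates $[R_k-\delta]^+$ satisfies \eqref{e:constraints} and, for every $k$,
\[
\Pr(k\in\Ac_b,\ \hat W_{k,b}\ne W_{k,b})\le\delta\ \ \text{for all } b,\qquad
\Pr(k\notin\Ac_b)\le\epsilon_k+\delta\ \ \text{for } b>\delta B .
\]
\end{definition}

\begin{remark}
As in~\cite{Gungor}, the first blocks may be spent on filling the key buffers. Equivocation is measured one packet at a time in~\cite{Gungor}. We constrain the leakage about all packets together, since otherwise a single pad could be reused for every packet.
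\end{remark}

\section{Capacity Results}\label{s:cap}

A {\em policy} is a function of $S$ and of public randomness. It selects powers $P_1,\dots,P_K\ge0$, a ranking of the users in order of nondecreasing gain, and, for delay sensitive traffic, a served set $\Ac$. Let $Q_k$ be the total power of the users ranked above $k$, and define
\[
r_k(h)=\log\frac{1+h(P_k+Q_k)}{1+hQ_k},\qquad
\rho_k=\E\big[r_k(H_k)-r_k(H_e)\big]^+ .
\]
Thus $r_k(H_k)$ is the rate of user $k$ under superposition coding, and $\rho_k$ will be its key rate. The secrecy obtained per unit of power, at gain $h$ and interference level $u\ge0$, is
\begin{equation}\label{e:a}
a(h,u)=\E\Big\{\Big[\frac{h}{1+uh}-\frac{H_e}{1+uH_e}\Big]^+\Big|\,S\Big\}
=\int_0^h\frac{F(t)}{(1+ut)^2}\,dt .
\end{equation}
Its dependence on $S$ is suppressed. Since $h/(1+uh)$ increases with $h$,
\begin{equation}\label{e:rho}
\rho_k=\E\int_{Q_k}^{Q_k+P_k}a(H_k,u)\,du .
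\end{equation}
For weights $\mu_k\ge0$, let
\[
M(u)=\max_k\mu_k\,a(H_k,u),\qquad
\Gamma(\boldsymbol\mu)=\sup_{P(S)\ge0:\ \E P(S)\le\Pavg}\ \E\int_0^{P(S)}M(u)\,du .
\]

\subsection{Delay Tolerant Traffic}

\begin{theorem}\label{t:region}
The secrecy capacity region is
\begin{equation}\label{e:region}
\Cc=\Big\{\mathbf R\ge0:\ \sum_k\mu_kR_k\le\Gamma(\boldsymbol\mu)\ \text{ for all }\boldsymbol\mu\ge0\Big\}.
\end{equation}
Equivalently, $\Cc$ is the closure of the set of $\mathbf R\ge0$ such that $R_k\le\rho_k$ for all $k$, for some policy with $\E\sum_kP_k\le\Pavg$. The outer bound \eqref{e:region} holds for every fixed $N$, including fast fading ($N=1$).
\end{theorem}

The converse is proved in Appendix~\ref{a:conv} and the achievability in Appendix~\ref{a:ach}. In the scheme, each block carries a superposition code matched to the known gains. An eavesdropper with gain $H_e$ misses at least $[r_k(H_k)-r_k(H_e)]^+$ nats per symbol of layer $k$, and hashing over many blocks turns these amounts into jointly secret keys. The expectation over $H_e$ in \eqref{e:a} is taken {\em before} the maximum over users in $M$. Revealing $H_e$ would exchange the two operations, which is why a different converse is needed.

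\subsection{Delay Sensitive Traffic}

Consider the following conditions on a policy, for all $k$:
\begin{align}
\textstyle\E\sum_jP_j&\le\Pavg+\delta,\label{e:o1}\\
r_k(H_k)&\ge R_k-\delta\quad\text{whenever }k\in\Ac,\label{e:o2}\\
\Pr(k\in\Ac)&\ge1-\epsilon_k-\delta,\label{e:o3}\\
\rho_k&\ge(1-\epsilon_k)R_k-\delta.\label{e:o4}
\end{align}

\begin{theorem}\label{t:outage}
(a) If for every $\delta>0$ some policy satisfies \eqref{e:o1}--\eqref{e:o4}, then $\mathbf R$ is $\boldsymbol\epsilon$-achievable.

(b) If $\mathbf R$ is $\boldsymbol\epsilon$-achievable, then for every $\delta>0$ some policy satisfies \eqref{e:o1}--\eqref{e:o3} and the sum of \eqref{e:o4} over $k$.

(c) Suppose that the distribution of $(H_1,\dots,H_K,S_e,H_e)$ is invariant under permutations of the users, and that $R_k=R$ and $\epsilon_k=\epsilon$ for all $k$. Then the condition in (a) is necessary and sufficient.
\end{theorem}

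Parts (a) and (b) are proved in Appendices~\ref{a:ach} and~\ref{a:out}. For (c), relabel the users by a uniformly random public permutation before applying the policy of (b). This preserves \eqref{e:o1}--\eqref{e:o3} and replaces each $\rho_k$ by the average of all of them.

For $K=1$ these conditions are the ones in~\cite{Gungor}. For $K>1$ a new cost appears. A weak user can meet its deadline only if part of the signal is decodable at a low gain. That part is also easier for the eavesdropper to decode, and so it produces less key.

\begin{theorem}\label{t:high}
Let $\epsilon_k>0$ and $\Pr(H_k>0)=1$ for all $k$. The closure of the set of vectors that are $\boldsymbol\epsilon$-achievable at some finite $\Pavg$ is
\[
\Big\{\mathbf R\ge0:\ \sum_k\mu_k(1-\epsilon_k)R_k\le\E\int_0^\infty M(u)\,du\ \text{ for all }\boldsymbol\mu\ge0\Big\}.
\]
\end{theorem}

The proof is in Appendix~\ref{a:high}.

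\section{Optimal Power Allocation Strategy}\label{s:power}

\subsection{Delay Tolerant Traffic}

The function $a(h,u)$ is continuous, nondecreasing in $h$, nonincreasing in $u$, and at most $1/u$. For fixed $h$, it is either zero for all $u$ or positive and strictly decreasing in $u$. The next lemma says that the relative advantage of a stronger user shrinks as interference grows.

\begin{lemma}\label{l:ratio}
If $h'\ge h$ and $a(h,0)>0$, then $a(h',u)/a(h,u)$ is nonincreasing in $u$.
\end{lemma}
\begin{IEEEproof}
The ratio equals
\[
1+\int_h^{h'}F(t)\Big(\frac{1+uh}{1+ut}\Big)^2dt\ \Big/\int_0^hF(t)\Big(\frac{1+uh}{1+ut}\Big)^2dt .
\]
The squared factor is nonincreasing in $u$ for $t\ge h$ and nondecreasing in $u$ for $t\le h$.
\end{IEEEproof}

The optimal policy has the greedy form of~\cite{Tse}, with $a$ as the marginal utility.

\begin{theorem}\label{t:power}
Fix $\boldsymbol\mu$ with $\Pr(M(0)>0)>0$. Let $P^*(S)$ solve $M(P^*)=\lambda$, with $P^*=0$ if $M(0)\le\lambda$, and choose $\lambda>0$ so that $\E P^*=\Pavg$. Rank the users by gain, and give each level $u<P^*$ to the highest ranked user that attains $M(u)$. This is a policy, and
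\[
\sum_k\mu_k\rho_k=\Gamma(\boldsymbol\mu)=\min_{\lambda'>0}\ \lambda'\Pavg+\E\int_0^\infty[M(u)-\lambda']^+du .
\]
\end{theorem}
\begin{IEEEproof}
The level $P^*$ is continuous in $\lambda$ and at most $\max_k\mu_k/\lambda$. On $\{M(0)>0\}$ it tends to infinity as $\lambda\to0$. Hence the required $\lambda$ exists. For every $\lambda'$ and $P$ we have $\int_0^PM\le\lambda'P+\int_0^\infty[M-\lambda']^+$, with equality at $\lambda'=\lambda$ and $P=P^*$. So $P^*$ attains $\Gamma(\boldsymbol\mu)$ and the second equality holds.

Let $u<u'<P^*$, and suppose that user $j$ attains $M(u')$ while a lower ranked user attains $M(u)$. By Lemma~\ref{l:ratio}, $j$ attains $M(u)$ too. The rank of the chosen user is therefore nonincreasing in $u$, and user $k$ receives exactly the interval from $Q_k$ to $Q_k+P_k$. Now apply \eqref{e:rho}.
\end{IEEEproof}

Randomized policies make the second set in Theorem~\ref{t:region} convex. By \eqref{e:rho} and Theorem~\ref{t:power}, its support function is $\Gamma$. The two descriptions of $\Cc$ therefore agree.

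\subsection{Delay Sensitive Traffic}

Label the users by rank, and put $H_0=0$, $Q_0=\sum_kP_k$ and $Q_K=0$. Since $\int_0^Q(1+ut)^{-2}du=Q/(1+tQ)$, exchanging the integrals in \eqref{e:a} and \eqref{e:rho} gives
\begin{equation}\label{e:sum}
\sum_k\int_{Q_k}^{Q_{k-1}}a(H_k,u)\,du=\sum_k\int_{H_{k-1}}^{H_k}F(t)\,\frac{Q_{k-1}}{1+tQ_{k-1}}\,dt .
\end{equation}
The right side is nondecreasing in every $Q_k$. For a given total power and served set, the best choice in Theorem~\ref{t:outage}(c) is thus successive channel inversion. Each served user other than the strongest receives just enough power for its packet, and the strongest user receives the rest.

\section{Numerical Results}\label{s:num}

Let $H_1=2$ and $H_2=4$, let $H_e$ be $1$ or $2$ with equal probability, and let $\Pavg\to\infty$. With main CSI, Theorem~\ref{t:power} gives the levels below some $Q$ to user 2 and the others to user 1. In bits, the boundary of the region is
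\[
R_1=\tfrac12\log_2\frac{2+2Q}{1+2Q},\qquad
R_2=\tfrac12\log_2\frac{(1+4Q)^2}{(1+Q)(1+2Q)},\qquad 0\le Q\le\infty .
\]
It joins $(1/2,0)$ to $(0,3/2)$. At $R_2=1/2$ we have $Q=(\sqrt{13}-1)/12$ and $R_1\approx0.382$. Time sharing between the two single-user optima gives only $R_1=1/3$.

With full CSI, the transmitter can serve user 1 when $H_e=1$ and user 2 when $H_e=2$. This achieves $(1/2,1/2)$. Hence eavesdropper CSI strictly enlarges the region at infinite power. By Theorem~\ref{t:high} the same is true under an outage constraint. For one user the two high power limits coincide~\cite[Theorem~3]{Gungor}.

\section{Conclusions}\label{s:conc}

We determined the secrecy capacity region of the $K$-user block fading downlink under arbitrary eavesdropper CSI, together with its optimal power allocation. Under a one-block deadline we found the symmetric secrecy outage capacity at all powers and the whole outage region at high power. For asymmetric users at finite power, Theorems~\ref{t:region} and~\ref{t:outage} give only inner and outer bounds on the outage region. Our achievability proof needs long coherence blocks, so for fast fading we have only the outer bound. Common messages and multiple transmit antennas are not treated.

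\appendices

\section{Preliminaries}\label{a:pre}

There is no feedback, so error probabilities and leakage depend only on the marginal channels. We may therefore couple the receivers. Let $\xi_b(t)$ be independent standard Brownian motions in $\mathbb C^N$, and let $O_b[h]$ be the path $\{tX_b+\xi_b(t):t\le h\}$. It is equivalent to the output of block $b$ at gain $h$. For a sequence $\alpha=(\alpha_b)$ of gains determined by $\Sigma$, write $O[\alpha]=(O_b[\alpha_b])_b$. The symbols $\wedge$ and $\vee$ denote the blockwise minimum and maximum. We use three facts.

\emph{(F1) Conditioning.} Given $X$ and $\Sigma$, an increment of the paths is independent of the messages and of all disjoint increments. Conditioning on more of these variables can therefore only reduce the mutual information between $X$ and that increment. In particular, let $\mathsf I(\alpha)=I(X;O[\alpha]\mid\Theta,\Sigma)$, where $\Theta$ is a set of messages. The increments from $\alpha\wedge\beta$ to $\alpha$ are the same as those from $\beta$ to $\alpha\vee\beta$. Hence
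\begin{equation}\label{e:submod}
\mathsf I(\alpha)+\mathsf I(\beta)\ge\mathsf I(\alpha\vee\beta)+\mathsf I(\alpha\wedge\beta).
\end{equation}

\emph{(F2) I-MMSE relation~\cite{GSV}.} Consider one block with $\E\|X_b\|^2\le NP$, and let $\Theta$ be such that $(X_b,\Theta)$ is independent of $\xi_b$. Put $m(t)=\frac1N\E\|X_b-\E[X_b\mid O_b[t],\Theta]\|^2$. Then
\[
I(X_b;O_b[h']\mid O_b[h],\Theta)=N\int_h^{h'}m(t)\,dt\qquad(h\le h').
\]

\emph{(F3) Single crossing~\cite{GWSV,BPPS}.} We can write $m(t)=p(t)/(1+tp(t))$, where $p$ is nonincreasing and $0\le p\le P$. To see this, correct the optimal estimate at gain $t$ linearly with the increment from $t$ to $t'$. This gives $m(t')\le m(t)/(1+(t'-t)m(t))$, which together with $m(0)\le P$ is the claim.

\section{Converse of Theorem~\ref{t:region}}\label{a:conv}

\begin{lemma}\label{l:conv}
For any $N$, any $B$, any code with $\frac1n\E\|X\|^2\le\Pavg$ and any $\boldsymbol\mu\ge0$,
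\[
\sum_k\mu_kI(W_k;Y_k\mid\Sigma)\le n\,\Gamma(\boldsymbol\mu)+\max_k\mu_k\cdot I(W;Z\mid\Sigma).
\]
\end{lemma}

The converse follows from this lemma and Fano's inequality, because $\Gamma$ is concave, hence continuous, in $\Pavg>0$. To prove the lemma, discard the users with zero weight and label the others so that $\mu_1\ge\dots\ge\mu_K>0$. Put $H_{\max}=\max_kH_k$.

\textbf{Step 1: Enhancement.} For each value of $S$, define
\[
G_k=\max\{h\in[0,H_{\max}]:\ \mu_ka(h,u)\le M(u)\text{ for all }u\ge0\},\qquad G_0=0 .
\]
It suffices to test rational $u$, so $G_k$ is measurable. We have $G_k\ge H_k$, and $G_1\le\dots\le G_K$ because the weights are nonincreasing. Put $\mu_0=\mu_1$ and $\phi_k(u)=\mu_ka(G_k,u)$, so that $\phi_0=0$ and $\phi_k\le M$. We claim that
\begin{equation}\label{e:unimodal}
\sum_{k=1}^K[\phi_k(u)-\phi_{k-1}(u)]^+\le M(u)\qquad\text{for all }u .
\end{equation}

Suppose that $i<k<j$ and $\phi_k(u_0)<\min(\phi_i(u_0),\phi_j(u_0))$. Since $\phi_i(u_0)>0$ and $G_i\le G_k$, the function $\phi_k$ is positive. Since $\phi_j(u_0)>\phi_k(u_0)$ and $\mu_j\le\mu_k$, we have $G_k<G_j\le H_{\max}$. By Lemma~\ref{l:ratio}, there is $\theta>1$ such that $\phi_j\ge\theta\phi_k$ on $[0,u_0]$ and $\phi_i\ge\theta\phi_k$ on $[u_0,\infty)$. Thus $M\ge\theta\phi_k$ everywhere. For $h$ slightly larger than $G_k$, Lemma~\ref{l:ratio} gives
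\[
\frac{a(h,u)}{a(G_k,u)}\le\frac{a(h,0)}{a(G_k,0)}\le\theta\qquad\text{for all }u ,
\]
which contradicts the maximality of $G_k$.

So for each $u$ the sequence $\phi_0(u),\dots,\phi_K(u)$ first rises and then falls. Its positive increments add up to its maximum, which proves \eqref{e:unimodal}.

\textbf{Step 2: Splitting the weighted sum.} Let $e=(H_{e,b})_b$, let $W^k=(W_1,\dots,W_k)$, and regard $G_k$ as a sequence over the blocks. Define
\[
\Delta_k(\Theta)=I(X;O[G_k]\mid\Theta,\Sigma)-I(X;O[G_k\wedge e]\mid\Theta,\Sigma)\ \ge0 ,
\]
and note that $\Delta_0=0$. The messages are independent, $G_k\ge H_k$, and $G_k\wedge e\le e$. Therefore
\begin{align*}
I(W_k;Y_k\mid\Sigma)-I(W_k;Z\mid W^{k-1},\Sigma)
&\le I(W_k;O[G_k]\mid W^{k-1},\Sigma)-I(W_k;O[G_k\wedge e]\mid W^{k-1},\Sigma)\\
&=\Delta_k(W^{k-1})-\Delta_k(W^k).
\end{align*}
Multiply by $\mu_k$, add, and drop the term $-\mu_K\Delta_K(W^K)$. This gives
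\begin{equation}\label{e:split}
\sum_k\mu_kI(W_k;Y_k\mid\Sigma)-\mu_1I(W;Z\mid\Sigma)\le\sum_{k=1}^KT_k,\qquad
T_k=\mu_k\Delta_k(W^{k-1})-\mu_{k-1}\Delta_{k-1}(W^{k-1}).
\end{equation}

\textbf{Step 3: Separating the blocks.} Fix $k$. Write $\Theta=W^{k-1}$, $\alpha=G_{k-1}$, $\beta=G_k$ and $\gamma=\alpha\vee(\beta\wedge e)$. Applying \eqref{e:submod} to $\alpha$ and $\beta\wedge e$ gives
\[
\Delta_k(\Theta)-\Delta_{k-1}(\Theta)=\mathsf I(\beta)-\mathsf I(\beta\wedge e)-\mathsf I(\alpha)+\mathsf I(\alpha\wedge e)\le\mathsf I(\beta)-\mathsf I(\gamma),
\]
and hence
\begin{equation}\label{e:T}
T_k\le\mu_k\big[\mathsf I(\beta)-\mathsf I(\gamma)\big]-(\mu_{k-1}-\mu_k)\big[\mathsf I(\alpha)-\mathsf I(\alpha\wedge e)\big].
\end{equation}
The four sequences in \eqref{e:T} form a chain, $\alpha\wedge e\le\alpha\le\gamma\le\beta$. This lets one auxiliary variable serve both brackets. Let $U_b$ consist of
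\begin{itemize}
\item $\Theta$ and all of $\Sigma$ except $H_{e,b}$,
\item the paths $O_{b'}[\alpha_{b'}]$ for $b'<b$, and
\item the paths $O_{b'}[\alpha_{b'}\wedge H_{e,b'}]$ for $b'>b$.
\end{itemize}
The chain rule gives
\begin{align*}
\mathsf I(\alpha)-\mathsf I(\alpha\wedge e)&=\sum_bI\big(X_b;O_b[\alpha_b]\mid O_b[\alpha_b\wedge H_{e,b}],U_b,H_{e,b}\big),\\
\mathsf I(\beta)-\mathsf I(\gamma)&\le\sum_bI\big(X_b;O_b[\beta_b]\mid O_b[\gamma_b],U_b,H_{e,b}\big).
\end{align*}
In the second line, the chain rule conditions on the earlier blocks up to $\beta$ and on the later blocks up to $\gamma$. This includes $U_b$, so (F1) applies.

The encoder does not see $H_{e,b}$, and the blocks are i.i.d. Hence, given $S_b$, the gain $H_{e,b}$ is independent of $(X_b,U_b)$ and has distribution function $F$. Fix a value of $U_b$. Let $m(t)$ be the resulting MMSE function of $X_b$, and let $P(U_b)=\frac1N\E[\|X_b\|^2\mid U_b]$. Neither depends on $H_{e,b}$. Apply (F2) and average over $H_{e,b}$. The contribution of block $b$ to the right side of \eqref{e:T} is then $N$ times the expectation of
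\begin{equation}\label{e:block}
\mu_k\int_{\alpha_b}^{\beta_b}F(t)m(t)\,dt-(\mu_{k-1}-\mu_k)\int_0^{\alpha_b}F(t)m(t)\,dt .
\end{equation}

\textbf{Step 4: One block.} Let $p=p(\alpha_b)\le P(U_b)$ be as in (F3). Then $m(t)\ge p/(1+tp)$ for $t\le\alpha_b$, and $m(t)\le p/(1+tp)$ for $t\ge\alpha_b$. Since $\mu_{k-1}\ge\mu_k$, replacing $m(t)$ by $p/(1+tp)=\int_0^p(1+ut)^{-2}du$ can only increase \eqref{e:block}. So \eqref{e:block} is at most
\[
\int_0^p\big(\phi_k(u)-\phi_{k-1}(u)\big)du\le\Psi_k(P(U_b)),\qquad\text{where}\quad
\Psi_k(P)=\int_0^P[\phi_k(u)-\phi_{k-1}(u)]^+du .
\]

The integrand of $\Psi_k$ is nonincreasing. This is clear if $\phi_{k-1}=0$. Otherwise it equals $\phi_{k-1}\,[\phi_k/\phi_{k-1}-1]^+$, and both factors are nonincreasing by Lemma~\ref{l:ratio}. Thus $\Psi_k$ is concave. With $P_b(S_b)=\frac1N\E[\|X_b\|^2\mid S_b]$, Jensen's inequality gives
\[
T_k\le N\sum_b\E\,\Psi_k(P_b(S_b)).
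\]
The auxiliary variables, which depended on $k$, have now disappeared. Summing over $k$ and using \eqref{e:unimodal},
\[
\sum_kT_k\le N\sum_b\E\int_0^{P_b(S)}M(u)\,du\le n\,\Gamma(\boldsymbol\mu).
\]
The last step uses the concavity of $P\mapsto\int_0^PM$ and the power constraint. Together with \eqref{e:split}, this proves Lemma~\ref{l:conv}.

\section{Achievability in Theorems~\ref{t:region} and~\ref{t:outage}}\label{a:ach}

We use $J$ super-blocks of $L$ blocks. As in~\cite{Khalil,Gungor}, the keys generated in one super-block encrypt the data of the next. Given a policy, the parameters are chosen in the order $\eta$, $q$, $J$, $L$, $N$.

\textbf{Quantization.} Fix $\eta>0$. Round the users' gains and powers down to multiples of $1/q$, cap them at $q$, and keep the ranking. Let $h_k$ be the rounded gain, and let $P_k$, $Q_k$ and $r_k$ now refer to the rounded powers. The rates converge pointwise as $q\to\infty$. By Fatou's lemma, for large $q$,
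\[
\hat\rho_k:=\E[r_k(h_k)-r_k(H_e)]^+\ge\rho_k-\eta .
\]
Also, $r_k(h_k)$ is within $\eta$ of the original rate except on an event of probability at most $\eta$. On that event we remove $k$ from $\Ac$. The rounded policy has finitely many configurations.

\textbf{Encoding and decoding in one block.} Fix a configuration and label the users by rank. By the superposition coding theorem~\cite{Bergmans}, there are codes $X_b=\sum_kx_k(D_k)$ with the following properties:
\begin{itemize}
\item $D_k$ is a string of rate $[r_k(h_k)-\eta]^+$, and $\|x_k\|^2\le NP_k$;
\item when the strings are independent and uniform, $D_k$ can be decoded at any gain of at least $h_k$, with error probability $o(1)$ as $N\to\infty$.
\end{itemize}
Subtract from each codebook its mean. The average powers of the layers then add, and the peak power stays bounded.

\textbf{Equivocation in one block.} We first show that the layers of the stronger users act as Gaussian noise, a known property of good codes~\cite{BS}. Let $D^k=(D_1,\dots,D_k)$ and
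\[
d_k(g)=\log(1+gQ_k)-\tfrac1NI(X_b;O_b[g]\mid D^k).
\]
By (F2) and (F3), $d_k$ is nonnegative and nondecreasing, and $d_K=0$. We have
\begin{equation}\label{e:layer}
\tfrac1NI(D_k;O_b[g]\mid D^{k-1})=r_k(g)+d_k(g)-d_{k-1}(g).
\end{equation}
At $g=h_k$ the left side is at least $r_k(h_k)-\eta-o(1)$, by Fano's inequality. Hence $d_{k-1}(h_k)\le d_k(h_k)+\eta+o(1)$. Downward induction on $k$, using $h_k\le h_{k+1}$, gives $d_k(g)\le(K-1)\eta+o(1)$ for all $g\le h_k$. Substituting in \eqref{e:layer}, for large $N$ and all $g$,
\[
\tfrac1NH(D_k\mid O_b[g],D^{k-1})\ge[r_k(h_k)-r_k(g)]^+-(K+1)\eta .
\]
Return to the original labels. Let $E_b$ be the eavesdropper's view of the block, including its state and configuration. The chain rule in rank order shows that, for every set $\Tc$ of users,
\begin{equation}\label{e:equiv}
H(D_\Tc\mid E_b)\ge N\sum_{k\in\Tc}\big(\hat\rho_k-(K+1)\eta\big).
\end{equation}

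\textbf{Privacy amplification.} Suppose that all strings in a super-block are independent and uniform. The variable $\iota=-\log\Pr(D_\Tc\mid E_b)$ is nonnegative. Since $D_\Tc$ takes at most $e^{cN}$ values for some constant $c$, we have $\Pr(\iota>cN+x)\le e^{-x}$, and so $\E\iota^2=O(N^2)$. By \eqref{e:equiv} and Chebyshev's inequality, the sum of $\iota$ over the $L$ blocks is at least
\[
\nu_\Tc=NL\sum_{k\in\Tc}\big(\hat\rho_k-(K+2)\eta\big)
\]
for all $\Tc$ simultaneously, except on an event of probability $O(1/L)$. This bound is uniform in $N$.

Apply independent public universal hash functions~\cite{Bennett}, one for each user, to the concatenation of that user's strings. The key of user $k$ has length
\[
\ell_k=NL\,[\hat\rho_k-(K+3)\eta]^+ ,
\]
and users with $\ell_k=0$ are ignored below. Write $\ell_\Tc=\sum_{k\in\Tc}\ell_k$, and let $\ell$ be the total length. We follow the proof of the distributed leftover hash lemma~\cite{Wull}. Given the eavesdropper's view, restrict the distribution of the strings to the good event, and draw two independent copies. They agree on a nonempty set $\Tc$ with probability at most $e^{-\nu_\Tc}$. If they agree exactly on $\Tc$, which may be empty, all their keys coincide with probability at most $e^{\ell_\Tc-\ell}$. By the Cauchy--Schwarz inequality, the keys are within total variation distance
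\[
\zeta=O(1/L)+\tfrac12\Big(\sum_{\Tc\ne\emptyset}e^{\ell_\Tc-\nu_\Tc}\Big)^{1/2}\le O(1/L)+2^{K/2}e^{-NL\eta/2}
\]
of being jointly uniform and independent of that view.

\textbf{Chaining.} In the first super-block, all strings are random. Later, each position of a string of user $k$ holds either a fresh random bit or a data bit added to an unused bit of that user's previous key. The choice between the two depends only on the states and the public randomness.

Suppose that the previous keys are uniform and independent of the data and of the eavesdropper's past view. Then the current strings are uniform and independent of both. The current view and the new keys are then also independent of both, and the bound $\zeta$ applies to them. By induction, the joint distribution of everything is within $J\zeta$ of one in which all strings are uniform and the eavesdropper's whole view is independent of the data. Consequently:
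\begin{itemize}
\item the leakage rate is $O(J\zeta)+o(1)$;
\item the average power exceeds that of the policy by $O(J\zeta)$;
\item all users decode all their strings, and hence recover their keys, except with probability $J\zeta+JL\cdot o(1)$.
\end{itemize}
These quantities become arbitrarily small when first $L$ and then $N$ is taken large.

\textbf{Theorem~\ref{t:region}.} In every super-block but the first, send $\ell_k$ nats of data to user $k$. Since $\E r_k(h_k)\ge\hat\rho_k$, the law of large numbers shows that they fit into that user's strings with probability tending to one as $L\to\infty$. The rate is at least $(1-1/J)(\rho_k-(K+4)\eta)$. Now let $J$ be large and $\eta$ small.

\textbf{Theorem~\ref{t:outage}(a).} Let $\delta_0$ be the tolerance in Definition~\ref{d:outage}, and take $J\ge1/\delta_0$. Users with $R_k\le\delta_0$ have empty packets and can always be counted as served. Choose a policy satisfying \eqref{e:o1}--\eqref{e:o4}, with $\delta$ and $\eta$ much smaller than $\min_k(1-\epsilon_k)\delta_0$. Thin $\Ac$ at random, if necessary, so that $\Pr(k\in\Ac)\le1-\epsilon_k$.

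By \eqref{e:o2}, a served packet fits into $D_k$. By \eqref{e:o4}, the mean key demand per symbol, which is at most $(1-\epsilon_k)(R_k-\delta_0)$, is strictly less than $\ell_k/(NL)$. A user whose key runs out is put in outage for the rest of the super-block. This has vanishing probability as $L\to\infty$, so \eqref{e:o3} gives the outage constraint.

\section{Proof of Theorem~\ref{t:outage}(b)}\label{a:out}

Take a code satisfying Definition~\ref{d:outage} with tolerance $\delta$. The constants in $O(\cdot)$ depend only on $K$ and $\mathbf R$. The packets are independent, so Fano's inequality applied to each of them gives
\begin{equation}\label{e:fano}
\tfrac1nI(W_k;Y_k\mid\Sigma)\ge(1-\epsilon_k)R_k-O(\delta).
\end{equation}
Let $U_b$ now consist of the paths $O_{b'}[H_{\max,b'}]$ for $b'<b$ and of all of $\Sigma$ except $H_{e,b}$. By \eqref{e:constraints},
\[
\sum_kI(W_k;Y_k\mid\Sigma)\le I(W;O[H_{\max}]\mid\Sigma)\le n\delta+I(X;O[H_{\max}]\mid O[H_{\max}\wedge e],\Sigma).
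\]
As in Step 3 of Appendix~\ref{a:conv}, the chain rule, (F1) and (F2) yield
\begin{equation}\label{e:keysum}
\sum_k(1-\epsilon_k)R_k\le\frac1B\sum_b\E\int_0^{H_{\max,b}}F(t)\,m_0(t)\,dt+O(\delta),
\end{equation}
where $m_0$ is the MMSE function of $X_b$ given the value of $U_b$.

Fix $b$ and a value of $U_b$, label the users by rank, and drop the block index. The current packets are still independent and uniform, and $U_b$ contains every user's past outputs. For a served user $k$ with conditional error probability $\pi_k$, put $\eta_k=\pi_kR_k+(\log2)/N$. For the other users put $\eta_k=0$. Averaged over $U_b$, each $\eta_k$ is $O(\delta)$. Let $m_k$ be the MMSE function when the served packets of users $1,\dots,k$ are also given, so that $m_0\ge m_1\ge\dots\ge m_K$.

We define powers as in Bergmans' converse~\cite{Bergmans}. Let $Q_0=P(U_b)$ and $H_0=0$. For $1\le k<K$, define $Q_k$ by
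\[
\log(1+H_kQ_k)=\int_0^{H_k}m_k(t)\,dt ,
\]
with $Q_k=Q_0$ if $H_k=0$. Let $Q_K=0$. By (F3), for $0\le k<K$,
\begin{equation}\label{e:mk}
m_k(t)\le\frac{Q_k}{1+tQ_k}\qquad\text{for }t\ge H_k .
\end{equation}
It follows that $\int_0^{H_k}m_{k-1}\le\log(1+H_kQ_{k-1})$. Hence $P_k=Q_{k-1}-Q_k$ is nonnegative. For a served user, (F2) and Fano's inequality give
\begin{equation}\label{e:rate}
r_k(H_k)\ge\int_0^{H_k}(m_{k-1}-m_k)\,dt\ge R_k-\delta-\eta_k .
\end{equation}

Next, $N\int_{H_{k-1}}^{H_k}(m_0-m_{k-1})\,dt$ is the information that the increment from $H_{k-1}$ to $H_k$ adds about the served packets of users $1,\dots,k-1$. These packets can already be decoded at gain $H_{k-1}$, so this information is at most $N\sum_j\eta_j$. Combining this with \eqref{e:mk} and \eqref{e:sum},
\begin{equation}\label{e:last}
\int_0^{H_K}F(t)m_0(t)\,dt\le\sum_k\int_{Q_k}^{Q_{k-1}}a(H_k,u)\,du+K\sum_j\eta_j .
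\end{equation}

Now choose $b$ uniformly at random. Given $S_b$, the powers and the served set are independent of $H_{e,b}$, so they define a randomized policy. Its average power is at most $\Pavg+\delta$. By \eqref{e:keysum}, \eqref{e:last} and \eqref{e:rho},
\[
\sum_k\rho_k\ge\sum_k(1-\epsilon_k)R_k-O(\delta).
\]
Finally, remove user $k$ from the served set when $\eta_k>\sqrt\delta$. By Markov's inequality this has probability $O(\sqrt\delta)$. By \eqref{e:rate}, conditions \eqref{e:o2} and \eqref{e:o3} then hold with tolerance $O(\sqrt\delta)$. Since $\delta$ is arbitrary, the proof is complete.

\section{Proof of Theorem~\ref{t:high}}\label{a:high}

The converse follows from \eqref{e:fano} and Lemma~\ref{l:conv}.

For achievability, note that $\Gamma(\boldsymbol\mu)$ increases to $\E\int_0^\infty M(u)\,du$ as $\Pavg\to\infty$. It therefore suffices to treat vectors $\mathbf R$ such that $((1-\epsilon_k)R_k)_k\in\Cc$ at some finite power.

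Fix $\theta\in(0,1/2)$. In the first $(1-\theta)N$ symbols of every block, repeatedly run the code of Theorem~\ref{t:region} with fresh keys as its messages. User $k$ obtains key at a rate arbitrarily close to $(1-\theta)(1-\epsilon_k)R_k$.

Divide the remaining symbols into $K$ equal slots. Choose $g_k>0$ with $\Pr(H_k<g_k)\le\epsilon_k$, and a power $P'$ with $(\theta/K)\log(1+g_kP')>R_k$ for all $k$. Serve user $k$ with probability $1-\epsilon_k$, and only when $H_k\ge g_k$. A served packet has rate $(1-2\theta)R_k$. It is padded with key from the previous run and sent in slot $k$ at power $P'$. When the runs are long, the key suffices with probability close to one. Otherwise the user is put in outage.

The leakage about the packets is at most the leakage about the keys, and the total power is finite and independent of the tolerance. Hence $(1-2\theta)\mathbf R$ is $\boldsymbol\epsilon$-achievable at a finite power. Letting $\theta\to0$ completes the proof.

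\end{document}
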